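# A short proof of James's stick-breaking theorem for generalized gamma processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** James (2013) found an explicit size-biased stick-breaking representation for the normalized jumps of a generalized gamma subordinator run for an arbitrary independent time $\zeta$. His proof matches joint densities through an iterated integral involving the stable density. We give a short, self-contained proof that uses neither. When $\zeta$ is gamma distributed, the theorem is beta–gamma algebra. Gamma mixtures determine the laws being mixed, so this special case implies all the others.

## 1. The theorem

Fix $0<\alpha<1$. All gamma and exponential variables have scale 1. For $z\ge 0$, let $\Pi_z$ be a Poisson process on $(0,\infty)$ with intensity

$$
\rho_z(x)=\frac{\alpha}{\Gamma(1-\alpha)}\,x^{-1-\alpha}\exp(-z^{1/\alpha}x).
$$

Almost surely it has infinitely many points, and their sum is finite. For $z>0$, the rescaled process $z^{1/\alpha}\Pi_z$ has intensity $z\rho_1$. It is therefore distributed as the set of jumps on $[0,z]$ of the generalized gamma subordinator $\tau$, for which

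$$
\mathbb E\,e^{-s\tau(z)}=\exp\{-z((1+s)^\alpha-1)\}. \tag{1}
$$

Let $\zeta\ge0$ be a random variable, independent of these processes. James [5] considers two laws on mass partitions.

* $\mathrm{PG}(\alpha,\zeta)$ is the law of the points of $\Pi_\zeta$, divided by their sum and ranked. For $\zeta>0$ these are the normalized jumps of $\tau$ on $[0,\zeta]$. For $\zeta=0$ one gets the stable case $\mathrm{PD}(\alpha,0)$.
* $\mathrm{EPG}(\alpha,\zeta)$ is obtained by adjoining an independent atom $G_0\sim\mathrm{Gamma}(1-\alpha)$ to the jumps of $\tau$ on $[0,\zeta]$, then normalizing and ranking.

The *size-biased order* of a summable family of atoms is produced by sampling without replacement, with probabilities proportional to size.

**Theorem 1** (James [5, Theorem 8.1]). *Let $\zeta\ge0$ be any random variable. For $k\ge1$, let $e_k$ be exponential and let $B_k\sim\mathrm{Beta}(1-\alpha,\alpha)$, all independent of each other and of $\zeta$. Put $\zeta_0=\zeta$ and*

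$$
\zeta_k=\zeta+e_1+\dots+e_k,\qquad R_k=\Big(\frac{\zeta_{k-1}}{\zeta_k}\Big)^{1/\alpha},\qquad W_k=1-B_k(1-R_k).
$$

*(a) A $\mathrm{PG}(\alpha,\zeta)$ partition in size-biased order has the law of the sequence*

$$
\tilde P_k=(1-W_k)\,W_1\cdots W_{k-1},\qquad k\ge1.
$$

*(b) For each $k\ge1$, the renormalized partition left after $k-1$ picks has law $\mathrm{PG}(\alpha,\zeta_{k-1})=\mathrm{EPG}(\alpha,\zeta_k)$. Its first size-biased pick is $1-W_k$, which has the law of $G_0/(G_0+\tau(\zeta_k))$.*

### Previous work

The simplest previous proof that I know of is James's own, given in [5, §8] and again in [6, §3]. It has four ingredients:

1. the joint density of the first $n$ sticks and the remaining mass, imported from Perman, Pitman and Yor [10] and expressed through the stable density $f_\alpha$;
2. the joint density of $(R_1,\dots,R_n)$;
3. a rewriting of that second density as an integral against $f_\alpha$;
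4. an integral identity, applied $n$ times to evaluate an $n$-fold integral and match the two sides.

Other stick-breaking representations for these processes appear in [3, 4, 8].

For $\zeta\sim\mathrm{Gamma}(\theta/\alpha)$, the law $\mathrm{PG}(\alpha,\zeta)$ is $\mathrm{PD}(\alpha,\theta)$ [12, Proposition 21], whose sticks are independent beta variables [10]. James recovers this from his theorem [5, Corollary 8.2]. Cerquetti [2, §2.2] presents the formula for constant $\zeta$ by substituting a constant for the gamma variable, and refers to James for the theorem.

### What is new

The theorem is James's, and the contribution here is the proof. The new observation is that **the gamma case implies the whole theorem**, by uniqueness of Laplace transforms. This removes all four ingredients above.

The gamma case is also proved below, so no result from [5], [10] or [12] is assumed. The following ideas are borrowed.

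* Step 1 is the exponential-clock construction of [10, §4]. The resulting generalized gamma series appears in [9, §4.2].
* In Step 2, the product of betas is the calculation in [5, Corollary 8.2]. Deriving independent sticks from clocks and beta–gamma algebra is the approach of Basrak [1].
* Step 3 uses the classical completeness of the gamma family.

Section 2 is the entire proof of Theorem 1. Section 3 is a supplement covering the companion results of [5, §8].

## 2. The proof

We use the marking and mapping theorems for Poisson processes [7, Chapter 5], uniqueness of Laplace transforms, and two elementary facts.

**Exponential clocks.** Let $x_i>0$ be summable and let $E_i$ be independent exponentials. Listing the $x_i$ by increasing $E_i/x_i$ puts them in size-biased order. Indeed, clock $i$ rings first with probability $x_i/\sum_jx_j$, and the other clocks then restart by lack of memory.

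**Beta–gamma algebra.** If $X\sim\mathrm{Gamma}(a)$ and $Y\sim\mathrm{Gamma}(b)$ are independent, then $X/(X+Y)\sim\mathrm{Beta}(a,b)$ is independent of $X+Y\sim\mathrm{Gamma}(a+b)$. Hence the successive ratios of partial sums of independent gamma variables are independent. In particular, a product of independent $\mathrm{Beta}(a,b)$ and $\mathrm{Beta}(a+b,c)$ variables is $\mathrm{Beta}(a,b+c)$.

### Step 1. The jumps in size-biased order

Let $G_1,G_2,\dots$ be i.i.d. $\mathrm{Gamma}(1-\alpha)$, independent of everything else, and put

$$
J_k=G_k\,\zeta_k^{-1/\alpha}.
$$

*Given $\zeta=z$, the sequence $(J_k)$ is distributed as $\Pi_z$ in size-biased order.*

To see this, give each point $x\in\Pi_z$ the time $t=z^{1/\alpha}+E_x/x$, where the $E_x$ are independent exponentials. The pairs $(t,x)$ form a Poisson process on $\{t>z^{1/\alpha},\,x>0\}$ with intensity

$$
\rho_z(x)\,x\,e^{-x(t-z^{1/\alpha})}=\alpha t^{\alpha-1}\cdot\frac{t^{1-\alpha}x^{-\alpha}e^{-tx}}{\Gamma(1-\alpha)} .
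$$

The second factor is the density of $G_1/t$. So the values $t^\alpha$ form a unit-rate Poisson process on $(z,\infty)$, with independent $\mathrm{Gamma}(1-\alpha)$ marks $tx$. Listing the points by increasing $t$ proves the claim.

The true sticks are therefore $V_k=J_k/\sum_{j\ge k}J_j$. Write $U_k=B_k(1-R_k)$ for the proposed sticks. Part (a) is the assertion

$$
(V_k)_{k\ge1}\overset d=(U_k)_{k\ge1}. \tag{2}
$$

For $k\ge0$ put

$$
Y_k=\zeta_k^{1/\alpha}\sum_{j>k}J_j=\sum_{j>k}G_j\,R_{k+1}\cdots R_j. \tag{3}
$$

The claim just proved, with $\zeta_k$ in place of $\zeta$, shows that $Y_k\overset d=\tau(\zeta_k)$. Directly from the definitions,

$$
V_k=\frac{G_k}{G_k+Y_k},\qquad Y_{k-1}=R_k\,(G_k+Y_k)\qquad(k\ge1). \tag{4}
$$

### Step 2. The gamma case

Let $\zeta\sim\mathrm{Gamma}(m)$ for an integer $m\ge1$, and put $b_k=\alpha(m+k)$. We show that both sides of (2) are sequences of independent $\mathrm{Beta}(1-\alpha,b_k)$ variables.

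*The proposed sticks.* The ratios $\zeta_{k-1}/\zeta_k$ are independent $\mathrm{Beta}(m+k-1,1)$ variables. So the $R_k$ are independent $\mathrm{Beta}(b_{k-1},1)$ variables, and the $U_k$ are independent. Each $U_k$ is a product of independent $\mathrm{Beta}(1-\alpha,\alpha)$ and $\mathrm{Beta}(1,b_{k-1})$ variables, so it is $\mathrm{Beta}(1-\alpha,b_k)$.

*The true sticks.* Since $\zeta_k\sim\mathrm{Gamma}(m+k)$, formula (1) gives

$$
\mathbb E\,e^{-sY_k}=\mathbb E\,e^{-\zeta_k((1+s)^\alpha-1)}=(1+s)^{-b_k}.
$$

Thus $Y_k\sim\mathrm{Gamma}(b_k)$. Let $X_k=(G_1,\dots,G_{k-1},R_1,\dots,R_k)$. By (3), the variables $G_k$, $Y_k$ and $X_k$ are independent. Hence $V_k$ is $\mathrm{Beta}(1-\alpha,b_k)$ and is independent of the pair $(G_k+Y_k,X_k)$. By (4), this pair determines $Y_{k-1},\dots,Y_1$, and so also $V_1,\dots,V_{k-1}$. Therefore the $V_k$ are independent.

### Step 3. Removing the gamma mixture

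Fix $n$ and a continuous function $f$ on $[0,1]^n$. Write $\mathbb E_z$ for expectation when $\zeta$ is the constant $z$, and put

$$
\varphi(z)=\mathbb E_z f(V_1,\dots,V_n)-\mathbb E_z f(U_1,\dots,U_n),\qquad z\ge0.
$$

The function $\varphi$ is bounded. To see that it is continuous, hold all the $e_k,G_k,B_k$ fixed. Each $J_k$ is positive, continuous and decreasing in $z$, and $\sum_kJ_k<\infty$ almost surely at $z=0$, by Step 1. So the series converges uniformly and each $V_k$ is continuous on $[0,\infty)$, as is each $U_k$. Bounded convergence gives the continuity of $\varphi$.

Step 2 says that

$$
\int_0^\infty\varphi(z)\,z^{m-1}e^{-z}\,dz=0\qquad(m=1,2,\dots).
$$

So the Laplace transform of $\varphi$ vanishes at $1$, together with all its derivatives. It is analytic on $(0,\infty)$, hence identically zero. By uniqueness of Laplace transforms and continuity, $\varphi(z)=0$ for every $z\ge0$.

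This proves (2) for every constant $\zeta$, including $0$. Averaging over the law of $\zeta$ proves (a).

### Part (b)

The atoms left after $k-1$ picks are $(J_j)_{j\ge k}$. This is the sequence of Step 1 started from $\zeta_{k-1}$. After normalization it is therefore $\mathrm{PG}(\alpha,\zeta_{k-1})$ in size-biased order.

Now multiply these atoms by $\zeta_k^{1/\alpha}$. The first becomes $G_k$. The others are independent of $G_k$ and, by Step 1, are distributed as the jumps of $\tau$ on $[0,\zeta_k]$. So the same partition is $\mathrm{EPG}(\alpha,\zeta_k)$, and its first pick is $V_k=G_k/(G_k+Y_k)$. By (2), these statements hold with the sticks $(1-W_j)$ in place of $(V_j)$. $\qquad\blacksquare$

**Why the formula has this form.** In the gamma case, multiplying $1-R_k$ by a $\mathrm{Beta}(1-\alpha,\alpha)$ variable produces the correct stick. This recipe does not depend on $m$, so it remains valid when the gamma mixture is removed.

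## 3. Supplement: total mass, the extended class, and $\alpha=0$

James also identifies the law of the mass remaining after $k$ picks [5, Corollary 8.1] and the sticks of $\mathrm{EPG}(\alpha,\zeta)$ for arbitrary $\zeta$ [5, Proposition 8.2 and §8.2]. Both follow quickly, because the total mass is a function of the sticks. The limit below is the familiar $\alpha$-diversity formula (see [11, §3.3]), and we include its proof.

**Proposition 2.** *With the variables of Theorem 1, the limit*

$$
T=\lim_{n\to\infty}\frac{\alpha\,n^{1-1/\alpha}}{W_1\cdots W_n}
$$

*exists almost surely, and the following hold.*

*(i) For $k\ge0$, given $\zeta_0,\dots,\zeta_k$ and $B_1,\dots,B_k$, the sequence $(T\tilde P_j)_{j>k}$ is distributed as $\Pi_{\zeta_k}$ in size-biased order.*

*(ii) Let $G_0\sim\mathrm{Gamma}(1-\alpha)$ be independent of all these variables, and put*

$$
W_0=\frac{\zeta^{1/\alpha}T}{G_0+\zeta^{1/\alpha}T}.
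$$

*Then $(1-W_0,\,W_0\tilde P_1,\,W_0\tilde P_2,\dots)$ is an $\mathrm{EPG}(\alpha,\zeta)$ partition in size-biased order.*

*Proof.* Condition on $\zeta=z$.

(i) By the strong law, $\zeta_j\sim j$ and $G_1+\dots+G_j\sim(1-\alpha)j$ almost surely. Summation by parts then gives

$$
\Big(\sum_{j\ge1}J_j\Big)\prod_{k\le n}(1-V_k)=\sum_{j>n}J_j\sim(1-\alpha)\sum_{j>n}j^{-1/\alpha}\sim\alpha\,n^{1-1/\alpha}.
$$

By (2), the limit $T$ exists and $(T\tilde P_j)\overset d=(J_j)$. This is the case $k=0$. For general $k$, apply that case to $(W_j)_{j>k}$. This is the sequence of Theorem 1 started from $\zeta_k$, and its limit is $TW_1\cdots W_k$.

(ii) If $z=0$, both partitions are $(1,0,0,\dots)$. Let $z>0$, and let $N$ be the set of jumps of $\tau$ on $[0,z]$. By (i), the proposed sequence is distributed as the normalization of the list consisting of $G_0$ followed by $N$ in size-biased order. It remains to show that $G_0$ is a size-biased pick from $N\cup\{G_0\}$.

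The Mecke formula [7, Theorem 4.1] states that, for a Poisson process $N$ with diffuse intensity $\nu$ and measurable $F\ge0$,

$$
\mathbb E\sum_{x\in N}F(x,N)=\int\mathbb E\,F(x,N\cup\{x\})\,\nu(dx).
$$

Here $\nu(dx)=z\rho_1(x)\,dx$, and $G_0$ has law $x\,\nu(dx)/(\alpha z)$. Hence

$$
\mathbb E\,F(G_0,N\cup\{G_0\})=\frac1{\alpha z}\,\mathbb E\sum_{x\in N}x\,F(x,N).
$$

Thus, given the enlarged set, each of its atoms $x$ is the added one with probability proportional to $x$. $\qquad\blacksquare$

**The boundary case $\alpha=0$.** In [5] this case means the limit $\mathrm{PD}(0,\theta)$, with $\theta>0$. It comes from the intensity $\theta x^{-1}e^{-x}$, and Steps 1 and 2 apply to it directly.

With times $t=1+E_x/x$, the pairs $(t,x)$ have intensity $(\theta/t)\cdot te^{-tx}$. Let $t_1<t_2<\cdots$ be the ordered times and put $t_0=1$. The marks $G_k$ are exponential, and the ratios $R_k=t_{k-1}/t_k$ are i.i.d. $\mathrm{Beta}(\theta,1)$. Each series $Y_k$ in (3) has the law of the total mass $Y_0$, which is $\mathrm{Gamma}(\theta)$. The argument of Step 2 then shows that the $V_k$ are i.i.d. $\mathrm{Beta}(1,\theta)$. This is James's formula with $B_k=1$.
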